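# The Large System Approximation for Rician MIMO Channels: An Interpolation Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dumont, Hachem, Lasaulce, Loubaton and Najim proved that the ergodic mutual information of a correlated Rician MIMO channel with $t$ transmit antennas lies within $O(1/t)$ of an explicit deterministic quantity. This paper gives a short proof of that theorem and of the accompanying $O(1/t^2)$ estimates on the resolvent. The random part of the channel is switched on gradually while its deterministic substitute is switched off. The error starts at zero and obeys a linear differential inequality, so that Gronwall's lemma replaces the usual stability analysis of the canonical equations. The bounds are explicit, hold in every dimension, and do not involve the line of sight component. The strict concavity of the approximation, the waterfilling structure of its maximizer and the asymptotic optimality of that maximizer also receive short proofs.

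## I. Introduction

Telatar [2] identified the capacity of a coherent fading multiple input multiple output (MIMO) channel with the maximum of the ergodic mutual information (EMI) over the input covariance matrix. When the channel has a line of sight component and correlated antennas, the EMI is hard to evaluate and harder to maximize. One therefore replaces it with a large system approximation.

For a link with $t$ transmit antennas and a comparable number of receive antennas, Hachem, Loubaton and Najim [3] obtained such an approximation with error $o(t)$. The sharper error $O(1/t)$ was established for Rayleigh channels in [4], and for correlated Rician channels by Dumont, Hachem, Lasaulce, Loubaton and Najim [1, Theorems 2 and 3]. The Rician estimate is the main theorem of [1], where it is used to show that the maximizer of the approximation achieves the capacity up to $O(1/t)$.

The proof in [1] first shows that the mean resolvent nearly solves a system of two equations. It must then show that a near solution is close to the true one. This takes intermediate matrices, two linear systems, Montel's theorem, and a lower bound on a determinant obtained from Stieltjes representations. An integration over the noise level finally gives the EMI. Later treatments of related channels, from [5] to the recent [6], also proceed through an approximate equation and its stability. A different approach compares Gaussian matrices with free semicircular variables [7], [8]. The rate in [7] is of the right order, but that route needs free probability, and the free quantity must then be identified with the explicit formula.

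In this paper no approximate equation is formed. We join the deterministic approximation to the random channel by an explicit path and differentiate along it. The proof takes three steps (Appendix B). It uses only Gaussian integration by parts, the Poincaré inequality and Gronwall's lemma, and it invokes no result of [1] or [3].

The ingredients have precedents. Moving the spectral parameter along a characteristic while noise is added is a known device for Hermitian random matrices. It is rooted in Pastur's equation [9], and the closest use known to us is that of von Soosten and Warzel [10]. Our identity for the log-determinant is an analogue of Guerra's sum rule [11]. Controlling its remainder by a differential inequality recalls Latała's argument for spin glasses [12, Sec. 1.4]. Block linearization is standard, and the two Gaussian tools are those of [1], [4]. The uniqueness proof is a scaling argument in the manner of Yates [13]. Saddle point descriptions like that of Section IV occur in replica computations [14] and, for matrix semicircular elements, in [15]. Our contribution is to combine these ideas so that the sharp rate follows without any stability estimate.

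Section II fixes the model. The approximation theorem is stated in Section III. Sections IV and V draw its consequences for the capacity and for the optimal covariance matrix. The appendices contain the remaining proofs.

## II. Problem statement

### A. General notations

We write $\mathbf I$ for an identity matrix, $M^H$ for the conjugate transpose and $\|M\|$ for the spectral norm. Hermitian matrices are ordered in the usual way. For a complex random variable, $\operatorname{Var}\xi=\mathbb E|\xi-\mathbb E\xi|^2$. There are $t$ transmit and $r$ receive antennas, and $t\to\infty$ means that both tend to infinity with $t/r\to c\in(0,\infty)$. Throughout, $W$ is an $r\times t$ matrix with independent $\mathcal{CN}(0,1)$ entries.

### B. Channel model

The noise variance $\sigma^2>0$ and the Rician factor $K\ge0$ are fixed. The channel matrix is

$$
H=\sqrt{\frac K{K+1}}\,A+\frac1{\sqrt{(K+1)t}}\,C^{1/2}W\tilde C^{1/2},
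$$

where $A$, $C>0$ and $\tilde C>0$ are deterministic, with $\operatorname{Tr}AA^H=\operatorname{Tr}C=r$ and $\operatorname{Tr}\tilde C=t$.

### C. Maximum ergodic mutual information

Let $\mathcal C_1$ be the set of $t\times t$ matrices $Q\ge0$ with trace $t$. The EMI is

$$
I(Q)=\mathbb E\log\det\left(\mathbf I+\sigma^{-2}HQH^H\right).
$$

The capacity is $I(Q_*)$, where $Q_*$ maximizes $I$ on $\mathcal C_1$.

### D. Summary of the main results

1. The approximation $\bar I$ of [1] satisfies $I(Q)=\bar I(Q)+O(1/t)$. Theorems 1 and 2 below contain Theorems 2 and 3 of [1], under weaker assumptions.
2. The function $\bar I$ is strictly concave, and its maximizer $\bar Q_*$ satisfies $I(\bar Q_*)=I(Q_*)+O(1/t)$.
3. The matrix $\bar Q_*$ is the only fixed point of the waterfilling iteration of [1].

The proof of the first result does not use the other two.

## III. Asymptotic behavior of the ergodic mutual information

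### A. Study of an equivalent model

Let $B$ be any deterministic $r\times t$ matrix. Let $L$ and $\tilde L$ be nonzero deterministic square matrices of sizes $r$ and $t$. Put

$$
\Sigma=B+t^{-1/2}LW\tilde L^H,\qquad D=LL^H,\qquad \tilde D=\tilde L\tilde L^H .
$$

The quantities of interest are

$$
S=(\mathbf I+\Sigma\Sigma^H)^{-1},\qquad \tilde S=(\mathbf I+\Sigma^H\Sigma)^{-1},\qquad J=\mathbb E\log\det(\mathbf I+\Sigma\Sigma^H).
$$

*1) The auxiliary quantities.* For $\kappa,\tilde\kappa\ge0$ and an $r\times t$ matrix $Z$, define

$$
F(\kappa,\tilde\kappa,Z)=\begin{pmatrix}\mathbf I+\tilde\kappa D&Z\\-Z^H&\mathbf I+\kappa\tilde D\end{pmatrix}.
$$

Since $\operatorname{Re}(x^HFx)\ge\|x\|^2$ for every vector $x$, this matrix is invertible and

$$
\|F^{-1}\|\le1. \tag{1}
$$

By the Schur complement formulas, the diagonal blocks of $F(\kappa,\tilde\kappa,B)^{-1}$ are

$$
\begin{aligned}
T(\kappa,\tilde\kappa)&=\left[\mathbf I+\tilde\kappa D+B(\mathbf I+\kappa\tilde D)^{-1}B^H\right]^{-1},\\
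\tilde T(\kappa,\tilde\kappa)&=\left[\mathbf I+\kappa\tilde D+B^H(\mathbf I+\tilde\kappa D)^{-1}B\right]^{-1},
\end{aligned}
$$

and

$$
\det F(\kappa,\tilde\kappa,B)=\det T^{-1}\,\det(\mathbf I+\kappa\tilde D)=\det\tilde T^{-1}\,\det(\mathbf I+\tilde\kappa D)>0. \tag{2}
$$

In the same way, $F(0,0,\Sigma)$ has determinant $\det(\mathbf I+\Sigma\Sigma^H)$, and the diagonal blocks of its inverse are $S$ and $\tilde S$. Finally, set

$$
f=\tfrac1t\operatorname{Tr}DT,\qquad \tilde f=\tfrac1t\operatorname{Tr}\tilde D\tilde T,\qquad V(\kappa,\tilde\kappa)=\log\det F(\kappa,\tilde\kappa,B)-t\kappa\tilde\kappa .
$$

**Proposition 1.** *The system*

$$
\beta=f(\beta,\tilde\beta),\qquad \tilde\beta=\tilde f(\beta,\tilde\beta) \tag{3}
$$

*has exactly one solution in $[0,\infty)^2$. It satisfies $0<\beta\le\frac1t\operatorname{Tr}D$ and $0<\tilde\beta\le\frac1t\operatorname{Tr}\tilde D$.*

The proof is in Appendix A.

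*2) The approximation of the EMI.* Put $\bar J=V(\beta,\tilde\beta)$ and

$$
d=\max(\|D\|,\|\tilde D\|),\qquad \rho=1+r/t,\qquad \Lambda=8d^4e^{2\rho d^2}.
$$

**Theorem 1.** *For all $r$, $t$ and $B$, and every deterministic matrix $M$ with $\|M\|\le1$,*

$$
\operatorname{Var}\left(\tfrac1t\operatorname{Tr}MS\right)\le\frac{2d^2}{t^2},\qquad
\left|\tfrac1t\operatorname{Tr}M\big(\mathbb ES-T(\beta,\tilde\beta)\big)\right|\le\frac{\Lambda}{t^2}. \tag{4}
$$

*The same bounds hold with $\tilde S,\tilde T$ in place of $S,T$. Moreover,*

$$
|J-\bar J|\le\frac{2d^4}{t}+\frac{d^2\Lambda^2}{t^3}. \tag{5}
$$

The proof is in Appendix B.

*Remark 1.* In [1, Theorem 2] the matrices $D,\tilde D$ are diagonal and the noise variance is $\sigma^2$. To recover that statement, apply Theorem 1 to $\Sigma/\sigma$, dividing $B$ and $L$ by $\sigma$. Our $S,\tilde S,T,\tilde T,\tilde\beta$ are then $\sigma^2$ times those of [1]. Our $\beta$ and $J$ coincide with theirs, and our $\bar J$ is their closed-form expression. The upper bound on $\|B\|$ and the lower bounds on $\frac1t\operatorname{Tr}D$ and $\frac1t\operatorname{Tr}\tilde D$ assumed there are not needed.

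*Remark 2.* The constant $\Lambda$ is exponential in the signal to noise ratio. This is harmless at a fixed noise level, which is the regime of [1]. In (5) it affects only the term of order $t^{-3}$.

### B. Study of the EMI $I(Q)$

**Theorem 2.** *Let $Q\in\mathcal C_1$ and $\tilde D=Q^{1/2}\tilde CQ^{1/2}$. The system*

$$
\begin{aligned}
\delta&=\tfrac1t\operatorname{Tr}C\Big[\sigma^2\big(\mathbf I+\tfrac{\tilde\delta}{K+1}C\big)+\tfrac K{K+1}AQ^{1/2}\big(\mathbf I+\tfrac{\delta}{K+1}\tilde D\big)^{-1}Q^{1/2}A^H\Big]^{-1},\\
\tilde\delta&=\tfrac1t\operatorname{Tr}\tilde D\Big[\sigma^2\big(\mathbf I+\tfrac{\delta}{K+1}\tilde D\big)+\tfrac K{K+1}Q^{1/2}A^H\big(\mathbf I+\tfrac{\tilde\delta}{K+1}C\big)^{-1}AQ^{1/2}\Big]^{-1}
\end{aligned} \tag{6}
$$

*has a unique positive solution. Define*

$$
\begin{aligned}
\bar I(Q)={}&\log\det\Big[\mathbf I+\tfrac{\delta}{K+1}\tilde D+\tfrac{K}{\sigma^2(K+1)}Q^{1/2}A^H\big(\mathbf I+\tfrac{\tilde\delta}{K+1}C\big)^{-1}AQ^{1/2}\Big]\\
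&+\log\det\big(\mathbf I+\tfrac{\tilde\delta}{K+1}C\big)-\tfrac{t\sigma^2}{K+1}\,\delta\tilde\delta .
\end{aligned}
$$

*If $\|C\|$, $\|\tilde C\|$ and $\|Q\|$ remain bounded as $t\to\infty$, then*

$$
I(Q)=\bar I(Q)+O(1/t).
$$

*Proof.* The matrix $\sigma^{-1}HQ^{1/2}$ is the matrix $\Sigma$ of Section III-A for

$$
B=A_0Q^{1/2},\quad A_0=\frac1\sigma\sqrt{\frac K{K+1}}\,A,\quad L=\frac{C^{1/2}}{\sigma\sqrt{K+1}},\quad \tilde L=Q^{1/2}\tilde C^{1/2}. \tag{7}
$$

Thus $J=I(Q)$. Both $L$ and $\tilde L$ are nonzero. The substitution $\beta=\delta/(K+1)$, $\tilde\beta=\sigma^2\tilde\delta$ turns (3) into (6). By the second expression in (2), it turns $\bar J$ into $\bar I(Q)$. As $d$ and $\rho$ are bounded, Proposition 1 and (5) give the result. ∎

The first expression in (2) gives the other formula for $\bar I(Q)$ stated in [1]. Theorem 2 makes no assumption on $\|A\|$ or on the smallest eigenvalue of $\tilde C$.

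## IV. Strict concavity of $\bar I(Q)$ and approximation of the capacity

From now on the data are those of (7), and we write $V(\kappa,\tilde\kappa,Q)$, $\beta(Q)$ and $\tilde\beta(Q)$. The last two functions are continuous on $\mathcal C_1$. Indeed, they are bounded, and any limit of solutions of (3) is the unique solution of the limiting system. Hence $\bar I$ is continuous.

### A. Strict concavity of $\bar I(Q)$

**Lemma 1.** *Let $Q\in\mathcal C_1$, $\beta=\beta(Q)$ and $\tilde\beta=\tilde\beta(Q)$. For all $\kappa>0$ and $\tilde\kappa\ge0$,*

$$
V(\beta,\tilde\kappa,Q)\ \le\ \bar I(Q)\ \le\ V(\kappa,\beta\tilde\beta/\kappa,Q). \tag{8}
$$

*In particular, $\bar I(Q)=\min_{\kappa>0}\max_{\tilde\kappa\ge0}V(\kappa,\tilde\kappa,Q)$.*

The proof is in Appendix A.

**Theorem 3.** *The function $\bar I$ is strictly concave on $\mathcal C_1$.*

*Proof.* Fix $\kappa>0$ and let $\Theta=(\kappa\tilde C)^{-1}$. By (2) and the matrix inversion lemma,

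$$
\begin{aligned}
V(\kappa,\tilde\kappa,Q)={}&\log\det\left[\mathbf I+\tilde\kappa D+A_0\big(\Theta-\Theta(\Theta+Q)^{-1}\Theta\big)A_0^H\right]\\
&+\log\det\big(\mathbf I+\kappa\tilde C^{1/2}Q\tilde C^{1/2}\big)-t\kappa\tilde\kappa .
\end{aligned}
$$

Matrix inversion is operator convex, and $\log\det$ is increasing and concave. So the first term is jointly concave in $(\tilde\kappa,Q)$. The second is strictly concave in $Q$, and the third is linear in $\tilde\kappa$.

Let $Q=(1-\theta)Q_1+\theta Q_2$ with $0<\theta<1$, and take $\kappa=\beta(Q)$. For any $\tilde\kappa_1,\tilde\kappa_2\ge0$, use the left inequality of (8) at $\tilde\kappa=(1-\theta)\tilde\kappa_1+\theta\tilde\kappa_2$. Joint concavity gives

$$
\bar I(Q)\ge(1-\theta)V(\beta(Q),\tilde\kappa_1,Q_1)+\theta V(\beta(Q),\tilde\kappa_2,Q_2), \tag{9}
$$

with strict inequality if $Q_1\ne Q_2$. By the right inequality of (8), each $\tilde\kappa_i$ can be chosen so that $V(\beta(Q),\tilde\kappa_i,Q_i)\ge\bar I(Q_i)$. ∎

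### B. Approximation of the capacity $I(Q_*)$

Let $\bar Q_*$ be the unique maximizer of $\bar I$ on $\mathcal C_1$.

**Proposition 2.** *Suppose that $\|A\|$, $\|C\|$ and $\|\tilde C\|$ remain bounded as $t\to\infty$. Then so do $\|Q_*\|$ and $\|\bar Q_*\|$, and $I(\bar Q_*)=I(Q_*)+O(1/t)$.*

*Proof.* The two norms are bounded in Appendix C. We conclude as in [1]. Since $\bar I(\bar Q_*)\ge\bar I(Q_*)$,

$$
0\le I(Q_*)-I(\bar Q_*)\le\big[I(Q_*)-\bar I(Q_*)\big]+\big[\bar I(\bar Q_*)-I(\bar Q_*)\big].
$$

Both brackets are $O(1/t)$ by Theorem 2. ∎

This is [1, Proposition 3], without its lower bounds on the eigenvalues of $C$ and $\tilde C$.

## V. Optimization of the input covariance matrix

### A. Properties of the maximum of $\bar I(Q)$

Put $G(\kappa,\tilde\kappa)=\kappa\tilde C+A_0^H(\mathbf I+\tilde\kappa D)^{-1}A_0$. By (2),

$$
V(\kappa,\tilde\kappa,Q)=\log\det\big(\mathbf I+QG(\kappa,\tilde\kappa)\big)+\log\det(\mathbf I+\tilde\kappa D)-t\kappa\tilde\kappa. \tag{10}
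$$

Maximizing (10) over $Q$ is a standard waterfilling problem.

**Proposition 3.** *A matrix $Q\in\mathcal C_1$ equals $\bar Q_*$ if and only if it maximizes $P\mapsto V(\beta(Q),\tilde\beta(Q),P)$ on $\mathcal C_1$.*

*Proof.* Let $P\in\mathcal C_1$ and $Q_\theta=(1-\theta)\bar Q_*+\theta P$. Apply (9) with $\tilde\kappa_1$ chosen as in the proof of Theorem 3 and with $\tilde\kappa_2=\tilde\beta(\bar Q_*)$. This gives

$$
\bar I(\bar Q_*)\ge\bar I(Q_\theta)\ge(1-\theta)\bar I(\bar Q_*)+\theta V(\beta(Q_\theta),\tilde\beta(\bar Q_*),P).
$$

Hence $V(\beta(Q_\theta),\tilde\beta(\bar Q_*),P)\le\bar I(\bar Q_*)$. Letting $\theta\to0$ shows that $\bar Q_*$ has the stated property.

Conversely, let $Q$ have this property. The function $(\tilde\kappa,P)\mapsto V(\beta(Q),\tilde\kappa,P)$ is concave, and it is smooth by (10). The point $(\tilde\beta(Q),Q)$ maximizes it in each variable separately, by (8) and by assumption. That point therefore satisfies the first order conditions and is a global maximum. The right inequality of (8) now gives $\bar I(P)\le\bar I(Q)$ for every $P$. ∎

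### B. The optimization algorithm

The algorithm of [1] takes $Q_k$ to be the maximizer of $V(\beta(Q_{k-1}),\tilde\beta(Q_{k-1}),\cdot)$. Suppose, as in [1, Proposition 6], that $\beta(Q_k)-\beta(Q_{k-1})$ and $\tilde\beta(Q_k)-\tilde\beta(Q_{k-1})$ tend to zero. By continuity, every limit point of $(Q_k)$ has the property in Proposition 3. Since $\mathcal C_1$ is compact, $Q_k\to\bar Q_*$.

## VI. Conclusions

The $O(1/t)$ accuracy of the large system approximation follows from two differential identities, one variance bound and Gronwall's lemma. The canonical equations enter only as the initial condition of the interpolation, which is why their stability never has to be examined. The results on the optimal covariance matrix then follow from the min–max form of the approximation.

## Appendix A. Proofs of Proposition 1 and Lemma 1

Both proofs use one scaling inequality. If $\lambda>1$, $\kappa'\le\lambda\kappa$ and $\tilde\kappa\le\lambda\tilde\kappa'$, then

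$$
f(\kappa',\tilde\kappa')<\lambda f(\kappa,\tilde\kappa),\qquad \tilde f(\kappa,\tilde\kappa)<\lambda\tilde f(\kappa',\tilde\kappa'). \tag{11}
$$

Indeed, $\mathbf I+\kappa'\tilde D\le\lambda(\mathbf I+\kappa\tilde D)$, so

$$
\lambda T(\kappa',\tilde\kappa')^{-1}\ge\lambda\mathbf I+\tilde\kappa D+B(\mathbf I+\kappa\tilde D)^{-1}B^H>T(\kappa,\tilde\kappa)^{-1}.
$$

Inverting and taking the trace against $D\ne0$ gives the first inequality. The second is symmetric.

*Proof of Proposition 1.* We have $0<T\le\mathbf I$ and $0<\tilde T\le\mathbf I$. So the continuous map $(f,\tilde f)$ takes its values in $(0,\frac1t\operatorname{Tr}D]\times(0,\frac1t\operatorname{Tr}\tilde D]$. Brouwer's theorem, applied on the closure of this rectangle, gives a solution.

Suppose that $(\beta,\tilde\beta)$ and $(\beta',\tilde\beta')$ are distinct solutions. After exchanging them if necessary, $\lambda=\max(\beta'/\beta,\tilde\beta/\tilde\beta')$ exceeds $1$. Then (11) gives $\beta'<\lambda\beta$ and $\tilde\beta<\lambda\tilde\beta'$, a contradiction. ∎

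*Proof of Lemma 1.* Differentiating the log-determinant gives

$$
\partial_{\tilde\kappa}V=t(f-\kappa),\qquad \partial_\kappa V=t(\tilde f-\tilde\kappa).
$$

The function $f(\beta,\cdot)$ is decreasing and equals $\beta$ at $\tilde\beta$. So $V(\beta,\cdot)$ is largest at $\tilde\beta$, which is the left inequality of (8).

On the hyperbola $\tilde\kappa=\beta\tilde\beta/\kappa$,

$$
\frac{d}{d\kappa}V(\kappa,\beta\tilde\beta/\kappa)=t(\tilde f-\tilde\kappa)-\frac{t\tilde\kappa}{\kappa}(f-\kappa).
$$

Compare $(\kappa,\tilde\kappa)$ with $(\beta,\tilde\beta)$ by means of (11), taking $\lambda=\max(\kappa/\beta,\beta/\kappa)$. For $\kappa>\beta$ we get $f<\kappa$ and $\tilde f>\tilde\kappa$, so the derivative is positive. For $\kappa<\beta$ both inequalities are reversed, so it is negative. The minimum along the hyperbola is thus attained at $\kappa=\beta$. ∎

## Appendix B. Proof of Theorem 1

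### A. Mathematical tools

Let $\partial_{ij}$ and $\bar\partial_{ij}$ be the Wirtinger derivatives with respect to the entry $X_{ij}$ of a complex $r\times t$ matrix $X$. We use two classical facts about smooth complex valued functions whose first and second derivatives are bounded (see, e.g., [16, Sec. 2.1]).

The first is Gaussian integration by parts, in the form of the heat equation. For $0<s<1$,

$$
\frac d{ds}\,\mathbb E\,\Phi(s,\sqrt sW)=\mathbb E\Big[\Big(\partial_s+\sum_{i,j}\partial_{ij}\bar\partial_{ij}\Big)\Phi\Big](s,\sqrt sW). \tag{12}
$$

The second is the Poincaré inequality:

$$
\operatorname{Var}\Phi(W)\le\mathbb E\sum_{i,j}\left(|\partial_{ij}\Phi(W)|^2+|\bar\partial_{ij}\Phi(W)|^2\right). \tag{13}
$$

By (1), all functions used below have bounded first and second derivatives, and their expectations are continuous on $0\le s\le1$.

### B. First step: the interpolation

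For $0\le s\le1$, let

$$
F_s=F\big((1-s)\beta,\ (1-s)\tilde\beta,\ B+t^{-1/2}LX\tilde L^H\big),\qquad R_s=F_s^{-1}.
$$

All expectations are taken at $X=\sqrt sW$. The path then goes from the deterministic matrix $F_0=F(\beta,\tilde\beta,B)$ to $F_1=F(0,0,\Sigma)$. Write $\tau=\frac1t\operatorname{Tr}$ and

$$
\Delta=\begin{pmatrix}D&0\\0&0\end{pmatrix},\quad \tilde\Delta=\begin{pmatrix}0&0\\0&\tilde D\end{pmatrix},\quad \eta_s=\tau(\Delta R_s),\quad \tilde\eta_s=\tau(\tilde\Delta R_s).
$$

The system (3) says exactly that $\eta_0=\beta$ and $\tilde\eta_0=\tilde\beta$.

Let $u_i\in\mathbb C^{r+t}$ be the $i$th column of $L$ followed by zeros. Let $v_j\in\mathbb C^{r+t}$ be the $j$th column of $\tilde L$ preceded by zeros. Then $\sum_iu_iu_i^H=\Delta$ and $\sum_jv_jv_j^H=\tilde\Delta$. Omitting the index $s$, we have

$$
\partial_sF=-(\tilde\beta\Delta+\beta\tilde\Delta),\qquad \partial_{ij}F=t^{-1/2}u_iv_j^H,\qquad \bar\partial_{ij}F=-t^{-1/2}v_ju_i^H. \tag{14}
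$$

It follows that

$$
\sum_{i,j}(\partial_{ij}F)R(\bar\partial_{ij}F)=-\tilde\eta\Delta,\qquad \sum_{i,j}(\bar\partial_{ij}F)R(\partial_{ij}F)=-\eta\tilde\Delta .
$$

Now $F$ is affine in $(X,\bar X)$, while $dR=-R\,(dF)\,R$ and $d\log\det F=\operatorname{Tr}(R\,dF)$. Hence

$$
\begin{aligned}
\sum_{i,j}\partial_{ij}\bar\partial_{ij}R&=-R(\tilde\eta\Delta+\eta\tilde\Delta)R,&\qquad \partial_sR&=R(\tilde\beta\Delta+\beta\tilde\Delta)R,\\
\sum_{i,j}\partial_{ij}\bar\partial_{ij}\log\det F&=t\eta\tilde\eta,&\qquad \partial_s\log\det F&=-t(\tilde\beta\eta+\beta\tilde\eta).
\end{aligned}
$$

Substituting in (12) yields the two identities

$$
\frac d{ds}\mathbb ER_s=-\mathbb E\left[(\tilde\eta_s-\tilde\beta)R_s\Delta R_s+(\eta_s-\beta)R_s\tilde\Delta R_s\right], \tag{15}
$$

$$
\frac d{ds}\mathbb E\log\det F_s=t\,\mathbb E\left[(\eta_s-\beta)(\tilde\eta_s-\tilde\beta)\right]-t\beta\tilde\beta. \tag{16}
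$$

### C. Second step: the variances

Suppose that a function $\Phi$ of $F$ has differential $d\Phi=\tau(\Gamma\,dF)$, where $\Gamma$ may depend on $F$ and $\|\Gamma\|\le\gamma$. By (14), the sum in (13) for the function $W\mapsto\Phi(F_s)$ is

$$
\frac s{t^3}\sum_{i,j}\left(|v_j^H\Gamma u_i|^2+|u_i^H\Gamma v_j|^2\right)=\frac s{t^3}\operatorname{Tr}\left[(\Gamma\Delta\Gamma^H+\Gamma^H\Delta\Gamma)\tilde\Delta\right]\le\frac{2d^2\gamma^2}{t^2},
$$

because $\|\Delta\|\le d$ and $\operatorname{Tr}\tilde\Delta\le td$.

Let $M$ be a deterministic square matrix of size $r+t$ with $\|M\|\le1$, and let $N$ be $\Delta$ or $\tilde\Delta$. For $\Phi=\tau(MR)$ we have $\Gamma=-RMR$, and (1) allows $\gamma=1$. For $\Phi=\tau(MRNR)$ we have $\Gamma=-RNRMR-RMRNR$, and (1) allows $\gamma=2d$. Therefore

$$
\operatorname{Var}\tau(MR_s)\le\frac{2d^2}{t^2},\qquad \operatorname{Var}\eta_s,\ \operatorname{Var}\tilde\eta_s\le\frac{2d^4}{t^2},\qquad \operatorname{Var}\tau(MR_sNR_s)\le\frac{8d^4}{t^2}. \tag{17}
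$$

The middle bounds are the first one applied to $M=N/d$.

### D. Third step: Gronwall's lemma

Define the continuous function

$$
\varepsilon(s)=\max_{\|M\|\le1}\left|\tau\big(M(\mathbb ER_s-R_0)\big)\right|.
$$

Since $\eta_0=\beta$ and $\tilde\eta_0=\tilde\beta$,

$$
|\mathbb E\eta_s-\beta|\le d\,\varepsilon(s),\qquad |\mathbb E\tilde\eta_s-\tilde\beta|\le d\,\varepsilon(s). \tag{18}
$$

We also use the elementary inequality

$$
|\mathbb E\,\xi\zeta|\le|\mathbb E\xi|\,|\mathbb E\zeta|+\sqrt{\operatorname{Var}\xi\,\operatorname{Var}\zeta}. \tag{19}
$$

Multiply (15) by $M$, apply $\tau$, and bound each of the two terms by (19). From (17), (18) and $|\tau(MR_sNR_s)|\le\rho d$, we obtain

$$
\left|\frac d{ds}\tau(M\,\mathbb ER_s)\right|\le2\rho d^2\,\varepsilon(s)+\frac{8d^4}{t^2}.
$$

Integrating from $0$ to $s$ and maximizing over $M$ gives

$$
\varepsilon(s)\le\frac{8d^4}{t^2}+2\rho d^2\int_0^s\varepsilon(s')\,ds'.
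$$

By Gronwall's lemma, $\varepsilon(s)\le\Lambda/t^2$ on $[0,1]$. Now take $s=1$ and $M$ supported on one diagonal block. This bound and the first bound in (17) are then (4) and its counterpart for $\tilde S$.

Finally, integrate (16) over $[0,1]$. As $\mathbb E\log\det F_1=J$ and $\log\det F_0-t\beta\tilde\beta=\bar J$,

$$
J-\bar J=t\int_0^1\mathbb E\left[(\eta_s-\beta)(\tilde\eta_s-\tilde\beta)\right]ds .
$$

By (17), (18) and (19), the integrand has modulus at most $d^2\Lambda^2/t^4+2d^4/t^2$. This proves (5). ∎

## Appendix C. End of the proof of Proposition 2

One lemma bounds both maximizers. Its first half is a matrix form of the Lagrange multiplier argument in [1].

**Lemma 2.** *Let $Z\ge0$ be a random $t\times t$ matrix with $m_1=\frac1t\mathbb E\operatorname{Tr}Z>0$ and $m_2=\mathbb E\|Z\|^2<\infty$. If $Q$ maximizes $\mathbb E\log\det(\mathbf I+QZ)$ on $\mathcal C_1$, then $\|Q\|\le(m_1+m_2)/m_1^2$.*

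*Proof.* Let $N=\mathbf I+Z^{1/2}QZ^{1/2}$. The gradient of the objective at $Q$ is $\Gamma=\mathbb E[Z^{1/2}N^{-1}Z^{1/2}]\ge0$. Optimality gives

$$
\operatorname{Tr}\Gamma Q=\max_{P\in\mathcal C_1}\operatorname{Tr}\Gamma P=t\|\Gamma\|.
$$

So the nonnegative matrix $Q^{1/2}(\|\Gamma\|\mathbf I-\Gamma)Q^{1/2}$ has zero trace, and it vanishes. With $Y=Z^{1/2}Q^{1/2}$, we get

$$
\|\Gamma\|\,Q=Q^{1/2}\Gamma Q^{1/2}=\mathbb E\left[Y^H(\mathbf I+YY^H)^{-1}Y\right]\le\mathbf I .
$$

It remains to bound $\|\Gamma\|$ from below. The Cauchy–Schwarz inequality, applied to $N^{-1/2}Z^{1/2}$ and $N^{1/2}Z^{1/2}$, gives

$$
(tm_1)^2\le\operatorname{Tr}\Gamma\cdot\mathbb E\operatorname{Tr}(Z+ZQZ)\le t^2\|\Gamma\|(m_1+m_2). \qquad ∎
$$

*The matrix $Q_*$.* Take $Z=\sigma^{-2}H^HH$. The normalizations of Section II-B give $m_1=r/(t\sigma^2)$. A real standard Gaussian $r\times t$ matrix has norm exceeding $\sqrt r+\sqrt t+x$ with probability at most $e^{-x^2/2}$ [17, Theorem II.13]. Applying this to the real and imaginary parts of $W$ gives $\mathbb E\|W\|^4=O(t^2)$, hence $m_2=O(1)$. So $\|Q_*\|$ is bounded.

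*The matrix $\bar Q_*$.* Let $\beta$, $\tilde\beta$ and $T$ be evaluated at $\bar Q_*$. By Proposition 3 and (10), Lemma 2 applies with the deterministic matrix $Z=G(\beta,\tilde\beta)$. Proposition 1 gives $\beta\le\frac1t\operatorname{Tr}D=O(1)$ and $\tilde\beta\le\|\tilde C\|$. Thus $\|Z\|\le\beta\|\tilde C\|+\|A_0\|^2=O(1)$.

Since $m_1\ge\frac\beta t\operatorname{Tr}\tilde C=\beta$, it suffices to bound $\beta$ from below. By the Cauchy–Schwarz inequality,

$$
(\operatorname{Tr}D)^2\le\operatorname{Tr}(DT)\,\operatorname{Tr}(DT^{-1})\le t\beta\,\|D\|\left(r+\tilde\beta\operatorname{Tr}D+t\|A_0\|^2\right).
$$

The left side equals $r^2/(\sigma^4(K+1)^2)$, and the right side is $\beta\cdot O(t^2)$. So $\beta$ stays away from zero, and $\|\bar Q_*\|$ is bounded. ∎
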